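\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\de}{\delta}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}

\title{The planar variant of the Kakeya problem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K.~M.~Rogers asked how small a subset of $\R^n$ can be if it contains translates of all the planes of a curved $(n-2)$--dimensional manifold in $\Gr(n,2)$. We prove that this problem is equivalent to the Kakeya problem in $\R^{n-1}$, both for Hausdorff dimension and for maximal estimates. Using the recently announced solution of the Kakeya conjecture, we deduce that these sets have dimension $n$ for every $n$, and we obtain the optimal $L^p$ estimate. With the same input, the sharp bound over $\C$ is $\lceil 3n/2\rceil+1$, and for real $k$--planes curvature forces full dimension if and only if $\min(k,n-k)\le 2$.
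\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By a {\it Besicovitch set} we mean a null subset of $\R^d$ in which there is a whole line in each direction. Such sets exist for $d\ge2$ (see \cite[Chapter 18]{ma}). We write $\kappa_d$ for the infimum of their Hausdorff dimensions, and put $\kappa_1=1$. The Kakeya conjecture is the statement $\kappa_d=d$.

To state its quantitative form, give the Grassmannian $\Gr(n,k)$ the metric $\theta(\pi,\pi')=\|\mathrm{proj}_\pi-\mathrm{proj}_{\pi'}\|$. A {\it plate} $P_\pi$ is a box, in arbitrary position, with $k$ sides of length one parallel to $\pi$ and $n-k$ sides of length $\de$. For $1\le p<\infty$ and $\alpha\ge0$, consider the estimate
\begin{equation}\label{est}
\Big\|\sum_{\pi\in\Pi}\chi_{P_\pi}\Big\|_p\le C_\epsilon\de^{-\alpha-\epsilon}\Big(\sum_{\pi\in\Pi}|P_\pi|\Big)^{1/p}\qquad\text{for all }\epsilon>0.
\end{equation}
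Let $K_d(p,\alpha)$ be the assertion that (\ref{est}) holds for all $\de$--separated $\Pi\subset\Gr(d,1)$. The Kakeya maximal conjecture, in its dual form, is the following statement.

\begin{quoted}\label{A}
For every $d\ge2$, $K_d(\frac{d}{d-1},0)$ holds. In particular $\kappa_d=d$.
\end{quoted}

The case $d=2$ is due to A.~C\'ordoba \cite{co}. H.~Wang and J.~Zahl \cite{wz} proved that $\kappa_3=3$, and manuscripts of OpenAI prove $K_3(3/2,0)$ \cite{o1} and $\kappa_4=4$ \cite{o2}. The general case follows from OpenAI's proof of the local smoothing conjecture (\cite{o3}, presented in \cite{xw}) through the implications in \cite{so}, \cite{ta} and \cite{wo2}. These manuscripts are recent and we use them as black boxes, so we will indicate exactly where Theorem~\ref{A} enters.

K.~M.~Rogers \cite{ro} introduced a version of the problem for planes, which we state for $k$--planes. Throughout, a manifold is a nonempty embedded $C^1$ submanifold. For $\M\subset\Gr(n,k)$ and a linear subspace $\Lambda$, let $\M^a_\Lambda$ be the set of members of $\M$ at distance less than $a$ from some $k$--plane contained in $\Lambda$. An $(n-k)$--dimensional manifold $\M$, with Hausdorff measure $\mu$, is {\it curved} if
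\begin{equation}\label{curved}
\mu\big(\M^a_\Lambda\cap B_b(\pi)\big)\le C\,a^{n-m}b^{m-k}
\end{equation}
whenever $0<a\le b$, $\pi\in\M$ and $\Lambda$ has dimension $m$, with $k<m<n$. A null set which contains a translate of each member of some curved manifold in $\Gr(n,k)$ is called a {\it $\K^n_k$-set}. An example is $B\times\R^{k-1}$, where $B\subset\R^{n-k+1}$ is a Besicovitch set.

In \cite{ro} the two exponents in (\ref{curved}) are printed in the opposite order. This makes no difference when $n=4$, but for $n\ge5$ the product example given there requires the order above. Our lower bound for planes and our estimates for plates hold under either reading; see the remark after Lemma~\ref{tangent}.

Rogers proved that $\K^3_2$-sets have dimension $3$ and that $\K^4_2$-sets have dimension at least $7/2$, the latter by means of an $L^{5/3}$ estimate with loss $\de^{-1/5}$. Over $\C$ he obtained the sharp bound $7$ for $n=4$. He left open the sharp bound for real $\K^n_2$-sets with $n\ge4$.

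C.-K.~Lai, Y.~Pang, R.~Sethi and C.~Wang \cite{lpsw} recently extended the Wang--Zahl theorem to planes of codimension two. They deduced that $\K^n_{n-2}$-sets have full dimension, which settles Rogers' problem for $n=4$. They ask for the best possible maximal estimates, and for the appropriate curvature condition for general $k$. For the normal planes of certain surfaces of codimension two, Kakeya-type estimates were obtained by S.~Dendrinos, A.~Mustata and M.~Vitturi \cite{dmv}.

Our main result treats $\K^n_2$-sets for all $n$.

\begin{theorem}\label{dimension}
Let $n\ge3$. The infimum of $\dim_H(E)$ over all $\K^n_2$-sets $E$ is $\kappa_{n-1}+1$. Hence, by Theorem~\ref{A}, $\dim_H(E)=n$ for every $\K^n_2$-set $E$.
\end{theorem}

The first assertion uses no Kakeya estimate, and it shows that the second cannot be obtained without proving $\kappa_{n-1}=n-1$. There is a similar equivalence for maximal estimates.

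\begin{theorem}\label{maximal}
Let $n\ge3$. The assertion $K_{n-1}(p,\alpha)$ is equivalent to the following one: for every compact subset $\M_0$ of a curved manifold in $\Gr(n,2)$, the estimate (\ref{est}) holds for all $\de$--separated $\Pi\subset\M_0$. Hence, by Theorem~\ref{A}, this is true with $\alpha=0$ and $p=\frac{n-1}{n-2}$. It is false for $\alpha=0$ and any larger $p$.
\end{theorem}

In $\R^4$, and more generally in codimension two, no manifold is needed.

\begin{theorem}\label{rough}
Let $n\ge4$ and assume $K_3(p,\alpha)$. Let $\Pi\subset\Gr(n,n-2)$ be a finite set such that
\begin{equation}\label{count}
\#\big(\Pi^a_\Lambda\cap B_b(\pi)\big)\le C_0\,ab\,\de^{-2}
\end{equation}
for all $\de\le a\le b$, all $\pi\in\Pi$ and all hyperplanes $\Lambda$. Then (\ref{est}) holds, with constants depending on $\Pi$ only through $C_0$. By \cite{o1}, we may take $p=3/2$ and $\alpha=0$.
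\end{theorem}

In the next three theorems, the lower bounds and the $L^p$ estimate use Theorem~\ref{A}, while the examples do not.

Over $\C$, the planes and the spaces $\Lambda$ are complex, and the exponents in (\ref{curved}) are doubled. The manifold has real dimension $2(n-k)$ and, as in the example of \cite{ro}, it need not be holomorphic.

\begin{theorem}\label{complex}
Let $n\ge4$. The least Hausdorff dimension of a $\K^n_2$-set over $\C$ is $\lceil 3n/2\rceil+1$.
\end{theorem}

Over $\R$, a loss of dimension appears once $k$ and $n-k$ both exceed two.

\begin{theorem}\label{kplanes}
Let $1\le k<n$, and let $D(n,k)$ be the infimum of the Hausdorff dimensions of real $\K^n_k$-sets. Then $D(n,k)=n$ if and only if $\min(k,n-k)\le2$. In all cases
\begin{equation}\label{kbound}
D(n,k)\ge k+\Big\lceil\frac{k+1}{2k}(n-k)\Big\rceil.
\end{equation}
Equality holds for every $n$ when $k=3$, and also when $k=2q+1$ and $\binom{k}{q}$ divides $n-k$. For each odd $k$, we have $D(n,k)=\frac{k+1}{2k}n+O_k(1)$.
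\end{theorem}

Finally we identify the condition that should replace (\ref{curved}) for general $k$. The tangent space $T_\pi\M$ is a subspace of $\Hom(\pi,\pi^\perp)$, and we set
$$
r(\pi)=\max_{x\in\pi}\ \dim\{Ax: A\in T_\pi\M\}.
$$

\begin{theorem}\label{criterion}
Let $\M\subset\Gr(n,k)$ be any $C^\infty$ manifold of dimension $n-k$.

{\rm(i)} The least Hausdorff dimension of a set containing a translate of each member of $\M$ is $k+\max_{\pi\in\M}r(\pi)$.

{\rm(ii)} The estimate (\ref{est}), with $\alpha=0$ and $p=\frac{n-k+1}{n-k}$, holds for the $\de$--separated subsets of each compact subset of $\M$ if and only if $r(\pi)=n-k$ for all $\pi\in\M$.
\end{theorem}

In Section~\ref{prelim} we show that curvature is a first order condition, resembling the one in Hall's marriage theorem. In Section~\ref{main} we use it to find parallel slices in which the planes become lines with many different directions. The positive results are deduced in Section~\ref{proofs}, and the examples for Theorems~\ref{complex} and~\ref{kplanes} are given in Section~\ref{sharp}.

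\section{Geometric preliminaries}\label{prelim}

Let $\F$ be $\R$ or $\C$, and put $\beta=\dim_\R\F$, $c=n-k$ and $N=\beta c$. The symbol $\dim$ always denotes real dimension. We take $\de>0$ to be small, and write $X\ls Y$ if $X\le CY$ with $C$ independent of the scales involved. Powers $\de^{-\epsilon}$ will be displayed.

Fix a $k$--plane $\pi$ and use coordinates $(x,y)\in\pi\times\pi^\perp=\F^k\times\F^c$. The planes near $\pi$ are the graphs
$$
\pi_A=\{(x,Ax):x\in\F^k\},\qquad A\in\Hom_\F(\F^k,\F^c),
$$
and $\theta(\pi_A,\pi_B)$ is comparable to the Hilbert--Schmidt norm $|A-B|$ when $A$ and $B$ are bounded. If $\pi$ belongs to a manifold $\M$ and $T=T_\pi\M$, then a neighbourhood of $\pi$ in $\M$ has the form
\begin{equation}\label{chart}
\{\pi_{\Phi(A)}:A\in T,\ |A|<\rho\},
\end{equation}
where $\Phi$ is $C^1$ and $\Phi(A)=A+o(|A|)$. In this chart $\mu$ is comparable to Lebesgue measure on $T$.

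Let $T$ be a real subspace of $\Hom_\F(\F^k,\F^c)$ of dimension $N$. For an $\F$--subspace $W\subset\F^c$, let $T_W$ consist of the $A\in T$ whose image lies in $W$. We call $T$ {\it balanced} if
$$
\dim T_W\le\dim W\qquad\text{for all }W.
$$

\begin{lemma}\label{tangent}
Let $\M$ be an $N$--dimensional manifold of $k$--planes in $\F^n$.

{\rm(i)} If $\M$ is curved, then $T_\pi\M$ is balanced for every $\pi\in\M$.

{\rm(ii)} If $T_\pi\M$ is balanced, then some neighbourhood of $\pi$ in $\M$ is curved.
\end{lemma}

\begin{proof}
(i) We use the chart (\ref{chart}). Let $\dim W=\beta j$, where we may suppose that $0<j<c$. Put $s=\dim T_W$ and $\Lambda=\pi\oplus W$, so that $m=k+j$ and $\pi_A\subset\Lambda$ for all $A\in T_W$. Fix $0<\eta<1$, and let $c_0$ be a small constant independent of $\eta$. As $\Phi(A)=A+o(|A|)$, for all sufficiently small $b$ the conditions
$$
A\in T,\qquad |A|\le c_0b,\qquad \mathrm{dist}(A,T_W)\le c_0\eta b
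$$
imply that $\pi_{\Phi(A)}\in\M^{\eta b}_\Lambda\cap B_b(\pi)$. Therefore
$$
\eta^{N-s}b^N\ls\mu\big(\M^{\eta b}_\Lambda\cap B_b(\pi)\big)\ls\eta^{N-\beta j}b^N.
$$
Dividing by $b^N$ and letting $\eta\to0$, we find that $s\le\beta j$.

(ii) Fix $m$, and for $\dim W=\beta(m-k)$ let $Q_W$ be the orthogonal projection of $\F^c$ onto $W^\perp$. The map $A\mapsto Q_WA$ on $T$ has kernel $T_W$, so its rank is at least $\beta(n-m)$. Its singular values are continuous in $W$, which ranges over a compact set. Thus there is a $\sigma>0$ such that, for every $W$, we have $|Q_WA|\ge\sigma|A|$ on some subspace $T'\subset T$ of dimension $\beta(n-m)$. Choose $\rho$ so small that $\Phi$ is bounded and $A\mapsto\Phi(A)-A$ is $\sigma/2$--Lipschitz on $\{|A|<\rho\}$, for each of the finitely many $m$.

The piece (\ref{chart}) has finite measure, so we need only consider small $a$. Let $S$ be the set of $A$, with $|A|<\rho$, for which $\pi_{\Phi(A)}$ lies in $\M^a_\Lambda$ and in a given ball of radius $b$. Suppose that $S$ is nonempty. For each $A\in S$ there is a $B_A$ with $\pi_{B_A}\subset\Lambda$ and $|\Phi(A)-B_A|\ls a$. In particular $\Lambda$ projects onto $\pi$, so $W=\Lambda\cap\pi^\perp$ has dimension $\beta(m-k)$. For $A,A'\in S$ the image of $B_A-B_{A'}$ lies in $W$, whence
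$$
|Q_W(\Phi(A)-\Phi(A'))|\ls a.
$$
If $A-A'\in T'$, the left hand side is at least $\frac\sigma2|A-A'|$. So $S$ meets each translate of $T'$ in a set of diameter $\ls a$, while $S$ itself has diameter $\ls b$. By Fubini's theorem, $|S|\ls a^{\beta(n-m)}b^{\beta(m-k)}$.
\end{proof}

It follows that a compact manifold is curved if all of its tangent spaces are balanced. This applies to
\begin{equation}\label{product}
\{l\times\R^{k-1}:l\in\Gr(n-k+1,1)\},
\end{equation}
whose tangent spaces consist of the maps $x\mapsto x_1v$, with $v\in\R^c$.

We remark that if $\F=\R$, $k=2$ and the exponents in (\ref{curved}) are interchanged, then the proof of (i) with $m=n-1$ gives $\dim T_W\le1$ for every hyperplane $W$, and so for every proper subspace $W$. The tangent spaces are then still balanced, and this is all that we will use.

For $x\in\F^k$, define the real-linear map $L_x:T\to\F^c$ by $L_xA=Ax$, and put
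$$
r(T)=\max_x\ \mathrm{rank}_\R\,L_x,
$$
so that $r(\pi)=r(T_\pi\M)$. The next two lemmas pass from planes to lines by slicing. Slicing is also used, inside a multiscale argument, in \cite{lpsw}.

\begin{lemma}\label{slice}
Suppose that $E\subset\R^n$ contains a translate of each member of a manifold $\M\subset\Gr(n,k)$. If $\pi\in\M$ and $r=r(\pi)$, then
$$
\dim_H(E)\ge k-1+\kappa_{r+1}.
$$
\end{lemma}

\begin{proof}
We may suppose that $r\ge1$. Choose a unit vector $e\in\pi$ such that $V=L_e(T)$ has dimension $r$, and let $Q$ be the orthogonal projection onto $V$. The map $A\mapsto Q\Phi(A)e$ is a submersion at the origin, so its image contains a neighbourhood of the origin in $V$.

For $z\in\pi\cap e^\perp$, put $E_z=\{(t,y):(z+te,y)\in E\}$. For each $B=\Phi(A)$, the set $E$ contains a plane $\{(x,Bx+v):x\in\R^k\}$, and so $E_z$ contains a line with direction $(1,Be)$. The image of $E_z$ under $(t,y)\mapsto(t,Qy)$ therefore contains lines in a nonempty open set of directions in $\R\times V$. The union of finitely many rotations of this image contains a line in every direction, so it is either a Besicovitch set or has dimension $r+1$. Hence $\dim_H(E_z)\ge\kappa_{r+1}$ for every $z$.

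This completes the proof if $k=1$. Otherwise we take $0<s<\kappa_{r+1}$ in the inequality
$$
\int^*\mathcal{H}^s(E_z)\,dz\ls\mathcal{H}^{s+k-1}(E),
$$
which holds for arbitrary sets \cite[Theorem 7.7]{ma}.
\end{proof}

\begin{lemma}\label{plates}
Assume $K_{c+1}(p,\alpha)$. Let $\mathcal{A}\subset\Hom(\R^k,\R^c)$ be a finite set of matrices of norm at most one. Suppose that, for some unit vector $e$, we have $|Ae-A'e|\gs\de$ for all distinct $A,A'\in\mathcal{A}$. Then (\ref{est}) holds for $\Pi=\{\pi_A:A\in\mathcal{A}\}$.
\end{lemma}

\begin{proof}
The plate $P_{\pi_A}$ lies in a set of the form
$$
\{(x,y):|x-x_A|\ls1,\ |y-Ax-v_A|\ls\de\}.
$$
For $z\in\R^k\cap e^\perp$, let $H_z=\{(z+te,y):t\in\R,\ y\in\R^c\}$. Then $P_{\pi_A}\cap H_z$ is covered by a bounded number of $1\times\de\times\dots\times\de$ tubes with direction $(1,Ae)$. These directions can be split into a bounded number of $\de$--separated families. Applying $K_{c+1}(p,\alpha)$ in $H_z$, we obtain
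$$
\int_{H_z}\Big(\sum_{\pi\in\Pi}\chi_{P_\pi}\Big)^p\le C_\epsilon\de^{-p(\alpha+\epsilon)}\de^{c}\,\#\{\pi\in\Pi:P_\pi\cap H_z\ne\emptyset\}.
$$
Each plate has volume $\de^c$ and meets $H_z$ for a set of $z$ of bounded measure. Integration in $z$ gives (\ref{est}).
\end{proof}

\section{The main argument}\label{main}

We now need lower bounds for $r(T)$ when $T$ is balanced. Write $\LL=\{L_x:x\in\F^k\}$, and for a real subspace $U\subset T$ let $\LL U$ be the sum of the spaces $L_x(U)$. Since $\lambda L_x=L_{\lambda x}$ for $\lambda\in\F$, this sum is an $\F$--subspace $W$, and $U\subset T_W$. Thus if $T$ is balanced, then
\begin{equation}\label{hall}
\dim\LL U\ge\dim U\qquad\text{for all }U\subset T.
\end{equation}

Theorems~\ref{dimension} and~\ref{maximal} rest on the fact that, for two matrices, (\ref{hall}) produces an invertible linear combination. This belongs to Kronecker's theory of singular pencils (see \cite[Chapter XII]{ga}), and has a short direct proof. The determinant of a pencil also plays a central role in \cite{dmv}.

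\begin{lemma}\label{pencil}
Let $\F=\R$ and $k=2$. If $T$ is balanced, then $r(T)=n-2$.
\end{lemma}

\begin{proof}
Let $L_1,L_2$ correspond to a basis of $\R^2$. If the lemma fails, then the polynomial $\det(L_1+tL_2)$ vanishes identically. So $L_1+tL_2$ has a nonzero null vector over the field $\R(t)$. After clearing denominators and dividing by a power of $t$, we can write it as $\sum_{j=0}^\ell t^jv_j$, with $v_j\in T$ and $v_0\ne0$. Comparing coefficients,
$$
L_1v_0=0,\qquad L_2v_{j}=-L_1v_{j+1}\quad(0\le j<\ell),\qquad L_2v_\ell=0.
$$
If $U$ is the span of the $v_j$, then $L_2(U)\subset L_1(U)$, and $L_1$ is not injective on $U$. Hence $\dim\LL U=\dim L_1(U)<\dim U$, contradicting (\ref{hall}).
\end{proof}

For three or more matrices, (\ref{hall}) only produces an invertible combination with matrix coefficients. We quote this from the theory of noncommutative rank (\cite{fr}, \cite{iqs}; see also \cite[Section 1]{dm}).

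\begin{quoted}\label{B}
Let $\LL$ be a linear space of maps between two real vector spaces of the same finite dimension, and suppose that (\ref{hall}) holds. Then, for some $h\ge1$, the space $\LL\otimes M_h(\R)$ contains an invertible map.
\end{quoted}

In this situation M.~Fortin and C.~Reutenauer \cite{fr} showed, using a block form due to H.~Flanders \cite{fl}, that some member of $\LL$ has at least half of full rank. H.~Derksen and V.~Makam \cite{dm} showed that the inequality is strict. We obtain a bound in terms of $k$ by combining the block form with a count of degrees.

\begin{lemma}\label{rank}
Let $\F=\R$ or $\C$. If $T$ is balanced, then
$$
r(T)\ge\frac{k+1}{2k}\,N.
$$
\end{lemma}

\begin{proof}
Put $r=r(T)$. The set of $x$ for which $L_x$ has rank $r$ is open and nonempty, so it contains an $\F$--basis $e_1,\dots,e_k$ of $\F^k$. Let $h$ be given by Theorem~\ref{B}. The algebra $M_h(\F)=\F\otimes_\R M_h(\R)$ acts on $\F^c\otimes_\R\R^h$. Since $\lambda L_x=L_{\lambda x}$, we have
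$$
\LL\otimes M_h(\R)=\Big\{\sum_{j=1}^kZ_j(L_{e_j}\otimes I):Z_1,\dots,Z_k\in M_h(\F)\Big\}.
$$
In particular this space is preserved by left multiplication by $M_h(\F)$. Choose the $Z_j$ so that the sum is invertible. After a small perturbation, each $Z_j$ is invertible as well. Taking determinants with respect to real bases, we see that
$$
g(t_1,\dots,t_k)=\det\sum_{j=1}^kt_jZ_j(L_{e_j}\otimes I)
$$
is a nonzero homogeneous polynomial of degree $Nh$. We claim that its degree in each variable is at most $(2r-N)h$.

By symmetry it suffices to consider $t_1$. Choose real bases of $T$ and $\F^c$ in which $L_{e_1}=\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$. Then the lower right block of every $L_x$ vanishes. Indeed, if $\gamma$ is an entry of that block, then one of the minors of order $r+1$ of $L_{e_1}+sL_x$ equals $\gamma s+O(s^2)$, and this minor vanishes for all real $s$. Consequently every member of $\LL\otimes M_h(\R)$ has a vanishing lower right block of order $(N-r)h$.

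Left multiplication by $Z_1^{-1}$ changes $g$ by a nonzero constant factor, and turns the matrix into
$$
t_1(L_{e_1}\otimes I)+\sum_{j=2}^kt_jZ_1^{-1}Z_j(L_{e_j}\otimes I)
=\begin{pmatrix}t_1I_{rh}+X&Y\\Y'&0\end{pmatrix},
$$
where $X$, $Y$ and $Y'$ do not involve $t_1$. A nonzero term in the expansion of the determinant takes $(N-r)h$ entries from $Y$ and $(N-r)h$ entries from $Y'$. It therefore takes exactly $(2r-N)h$ entries from the upper left block, which proves the claim.

Applying the claim to any monomial that occurs in $g$, we get $Nh\le k(2r-N)h$, which is the required inequality.
\end{proof}

In Theorem~\ref{rough} there are no tangent spaces, and the direction of slicing has to be found in another way. We use the following volume estimate. It is due to Wang and Zahl \cite{wz} when $d=3$ (see also \cite[Theorem 1.1]{gwz}), and is contained in \cite[Theorem 1.1]{lpsw} when $d\ge4$. For planes in $\R^4$, only $d=3$ is needed.

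\begin{quoted}\label{Cq}
Let $d\ge3$, $C_1\ge1$ and $\epsilon>0$, and let $\de$ be sufficiently small. Let $\mathcal{F}$ be a finite family of $\de$--neighbourhoods of $(d-2)$--dimensional unit cubes, contained in a fixed ball of $\R^d$. If every convex set $K$ contains at most $C_1|K|\de^{-2}$ members of $\mathcal{F}$, then $|\bigcup_{F\in\mathcal{F}}F|\ge\de^{2+\epsilon}\#\mathcal{F}$.
\end{quoted}

\begin{lemma}\label{select}
Let $k=n-2\ge2$ and $\epsilon>0$. Let $\mathcal{A}\subset\Hom(\R^k,\R^2)$ be a finite set of matrices of norm at most $1/10$, such that $\{\pi_A:A\in\mathcal{A}\}$ satisfies (\ref{count}). If $\de$ is small in terms of $n$, $C_0$ and $\epsilon$, then there are a unit vector $e$ and a subset $\mathcal{A}'\subset\mathcal{A}$, with $\#\mathcal{A}'\gs\de^\epsilon\#\mathcal{A}$, such that $|Ae-A'e|\gs\de$ for all distinct $A,A'\in\mathcal{A}'$.
\end{lemma}

\begin{proof}
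Let $F_A\subset\R^{k-1}\times\R^2$ be the closed $\de$--neighbourhood of a unit cube in the affine plane $\{(t,A(1,t)):t\in\R^{k-1}\}$, centred at the point where $t=0$. We verify the hypothesis of Theorem~\ref{Cq}.

Let $K$ be a convex set, which we may take to be compact, and suppose that $\mathcal{A}_K=\{A\in\mathcal{A}:F_A\subset K\}$ is nonempty. Let $\Omega\subset\R^2$ be the convex hull of the disc $B(0,\de)$ and the points $(A-A')x$, where $A,A'\in\mathcal{A}_K$ and $|x|\le1$. We first show that $|\Omega|\ls|K|$.

Write $K_t=\{y:(t,y)\in K\}$ and $\Delta_t=K_t-K_t$. When $|t|\le1/4$, the symmetric convex set $\Delta_t$ contains $B(0,\de)$ and the points $(A-A')(1,t)$. If $|s|,|t|\le1/12$, then $K_{2s-t}$ is nonempty and $K_s\supset\frac12K_t+\frac12K_{2s-t}$, so that $\Delta_s\supset\frac12\Delta_t$. The convex hull of the vectors $\pm(1,t)$, with $|t|\le1/12$, contains the ball of radius $1/12$. Hence $\Delta_s\supset\frac1{24}\Omega$ for all $|s|\le1/12$. As $|\Delta_s|\ls|K_s|$ for planar convex sets, integration in $s$ gives $|\Omega|\ls|K|$.

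By John's theorem, $\Omega$ lies in a rectangle centred at the origin, with sides $\de\le a\le b$ satisfying $ab\ls|\Omega|$. Let $W$ be its long axis. Fix $A_0\in\mathcal{A}_K$, and put $\Lambda=\pi_{A_0}+(\{0\}\times W)$. Each $A\in\mathcal{A}_K$ satisfies $|A-A_0|\ls b$, and is within distance $\ls a$ of $A_0+\mathrm{proj}_W(A-A_0)$, whose graph lies in $\Lambda$. By (\ref{count}),
$$
\#\mathcal{A}_K\ls ab\,\de^{-2}\ls|K|\de^{-2}.
$$

Theorem~\ref{Cq} and Fubini's theorem now give a $t$, with $|t|\ls1$, at which the slice of $\bigcup_AF_A$ has area $\gs\de^{2+\epsilon}\#\mathcal{A}$. This slice is covered by the discs of radius $2\de$ about the points $A(1,t)$. A maximal $\de$--separated set of these points therefore has $\gs\de^\epsilon\#\mathcal{A}$ elements. We choose one matrix for each of them, and take $e=(1,t)/|(1,t)|$.
\end{proof}

\section{Proof of Theorems \ref{dimension}, \ref{maximal}, \ref{rough} and \ref{criterion}}\label{proofs}

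\begin{proof}[Proof of Theorem~\ref{dimension}]
Let $E$ be a $\K^n_2$-set, with manifold $\M$. By Lemmas~\ref{tangent} and~\ref{pencil}, we have $r(\pi)=n-2$ for every $\pi\in\M$. Lemma~\ref{slice} then gives $\dim_H(E)\ge\kappa_{n-1}+1$. Conversely, let $B\subset\R^{n-1}$ be a Besicovitch set. As the manifold (\ref{product}) is curved, $B\times\R$ is a $\K^n_2$-set, and its dimension is $\dim_H(B)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maximal}]
We first argue for general $k$. Assume $K_{c+1}(p,\alpha)$, and let $\M_0$ be a compact subset of a $c$--dimensional manifold, with $r(\pi)=c$ for all $\pi\in\M_0$. For each $\pi\in\M_0$ there is a unit vector $e\in\pi$ such that $L_e$ is invertible. Since $L_e$ is the derivative of $A\mapsto\Phi(A)e$ at the origin, we can shrink the chart (\ref{chart}) so that $|\Phi|\le1$ and
$$
|\Phi(A)e-\Phi(A')e|\gs|A-A'|\gs\theta(\pi_{\Phi(A)},\pi_{\Phi(A')}).
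$$
Finitely many of these charts cover $\M_0$. If $\Pi\subset\M_0$ is $\de$--separated, then Lemma~\ref{plates} applies to the part of $\Pi$ in each chart, and (\ref{est}) follows by the triangle inequality.

When $k=2$ and the manifold is curved, the hypothesis on $r(\pi)$ is supplied by Lemmas~\ref{tangent} and~\ref{pencil}. For the converse, apply (\ref{est}) to the compact manifold (\ref{product}) and the plates $P_l\times[0,1]$; this gives $K_{n-1}(p,\alpha)$. Finally, a maximal $\de$--separated family of tubes centred at the origin shows that $K_{n-1}(p,0)$ fails for $p>\frac{n-1}{n-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rough}]
The condition (\ref{count}) passes to subsets, and implies that $\#\Pi\ls\de^{-2}$. After splitting $\Pi$ into a bounded number of parts and rotating, we may suppose that it consists of graphs $\pi_A$ with $|A|\le1/10$. Apply Lemma~\ref{select}, remove the subset that it provides, and repeat. Each step removes a proportion $\gs\de^\epsilon$ of what remains, so $\Pi$ is exhausted after $\ls\de^{-\epsilon}\log(1/\de)$ steps. Lemma~\ref{plates}, with $c=2$, applies to each of the removed subsets. As $\epsilon$ is arbitrary, the triangle inequality gives (\ref{est}).
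\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
(i) The lower bound follows from Lemma~\ref{slice} and Theorem~\ref{A}. For the upper bound we leave the planes untranslated. Their union is the image of the smooth manifold $\{(\pi,x):\pi\in\M,\ x\in\pi\}$ under $(\pi,x)\mapsto x$. In the chart centred at $\pi$, this map is $(A,x)\mapsto(x,\Phi(A)x)$, and its derivative at $(0,x)$ has rank $k+\mathrm{rank}\,L_x$. If the derivative of a $C^\infty$ map has rank at most $\nu$ everywhere, then its image has Hausdorff dimension at most $\nu$ \cite[3.4.3]{fe}. This proves (i).

(ii) Sufficiency follows from Theorem~\ref{A} and the first paragraph of the proof of Theorem~\ref{maximal}. Suppose instead that $r(\pi)\le c-1$ for some $\pi$. Choose a $\de$--separated set $\Pi$ of $\gs\de^{-c/2}$ planes $\pi_{\Phi(A)}$ with $|A|\le\de^{1/2}$, and centre their plates at the origin. As $\Phi(A)=A+O(|A|^2)$, the plates all lie in
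$$
G=\{(x,y):|x|\ls1,\ |y|\ls\de^{1/2},\ \mathrm{dist}(y,L_x(T))\ls\de\}.
$$
We have $|G|\ls\de^{(c+1)/2}$, while the sum $\Sigma$ of the volumes of the plates is $\gs\de^{c/2}$. By H\"older's inequality, the left hand side of (\ref{est}) is at least
$$
\Sigma\,|G|^{-1/p'}\gs\de^{-1/(2p')}\,\Sigma^{1/p}.
$$
Thus (\ref{est}) fails for $\alpha=0$ and every $p>1$.
\end{proof}

\section{Sharp bounds for complex planes and for $k$--planes}\label{sharp}

Let $E$ be a $\K^n_k$-set over $\F$. We regard its planes as real $\beta k$--planes, and combine Lemmas~\ref{tangent}, \ref{slice} and~\ref{rank}. Without any Kakeya estimate, this gives
\begin{equation}\label{lower}
\dim_H(E)\ge\beta k-1+\kappa_{r+1}\qquad\text{for some integer }r\ge\frac{k+1}{2k}\,\beta(n-k).
\end{equation}
By Theorem~\ref{A}, the right hand side is $\beta k+r$. This proves (\ref{kbound}). It also proves the lower bound in Theorem~\ref{complex}, since $4+\lceil3(n-2)/2\rceil=\lceil3n/2\rceil+1$.

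For the examples it is enough to construct balanced spaces, as the next lemma shows.

\begin{lemma}\label{build}
{\rm(i)} If $T$ is balanced and $r(T)<N$, then there is a $\K^n_k$-set over $\F$ of Hausdorff dimension at most $\beta k+r(T)$.

{\rm(ii)} If $T_i\subset\Hom_\F(\F^k,\F^{c_i})$ is balanced for $i=1,2$, then so is $T_1\oplus T_2\subset\Hom_\F(\F^k,\F^{c_1+c_2})$, and $r(T_1\oplus T_2)\le r(T_1)+r(T_2)$.
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{tangent}, the manifold $\{\pi_A:A\in T,\ |A|<\rho\}$ is curved for some $\rho>0$. Its planes lie in the semialgebraic set $\{(x,Ax):x\in\F^k,\ A\in T\}$. The fibre of this set over each $x$ is a linear space of dimension at most $r(T)$. So the set has dimension at most $\beta k+r(T)<\beta n$, and in particular it is null.

(ii) Given $W$, let $W_1=W\cap\F^{c_1}$, and let $W_2$ be the projection of $W$ to $\F^{c_2}$. The projection $(T_1\oplus T_2)_W\to T_2$ has kernel $(T_1)_{W_1}$, and its image lies in $(T_2)_{W_2}$. Hence
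$$
\dim(T_1\oplus T_2)_W\le\dim W_1+\dim W_2=\dim W.
$$
The bound for $r$ holds because each $L_x$ is block diagonal.
\end{proof}

We use three kinds of block. The {\it trivial block} has $c=1$, and consists of the maps $x\mapsto\lambda x_1$ with $\lambda\in\F$. It is balanced, and $r=\beta$.

The {\it Hermitian block} has $\F=\C$ and $k=c=2$, and consists of the Hermitian matrices. It is a linear model for the example in \cite{ro}, which derives from the Heisenberg example of N.~H.~Katz, I.~\L aba and T.~Tao \cite{klt}. If $W$ is a complex line, then $T_W$ consists of the real multiples of $\mathrm{proj}_W$, so the block is balanced. As $\langle Ax,x\rangle$ is always real, we have $r\le3$.

The {\it exterior block} is the example of Derksen and Makam \cite{dm}. Here $\F=\R$, $k=2q+1$ and $c=\binom kq=\binom k{q+1}$. We identify $\R^c$ with $\bigwedge^{q+1}\R^k$, and let $T$ consist of the maps $x\mapsto x\wedge\omega$, with $\omega\in\bigwedge^q\R^k$. If $e_1,\dots,e_k$ is the standard basis and $L_j\omega=e_j\wedge\omega$, then
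$$
\sum_jL_j^*L_j=(q+1)I\qquad\text{and}\qquad\sum_jL_jL_j^*=(q+1)I,
$$
as one checks on basis vectors. The first identity allows us to identify $T$ with $\bigwedge^q\R^k$. If $U=T_W$, then each $L_j$ maps $U$ into $W$, so that
$$
(q+1)\dim U=\sum_j|\mathrm{proj}_WL_j\,\mathrm{proj}_U|^2\le\sum_j|\mathrm{proj}_WL_j|^2=(q+1)\dim W.
$$
Thus $T$ is balanced. For $x\ne0$, the rank of $\omega\mapsto x\wedge\omega$ is
$$
r=\binom{2q}{q}=\frac{k+1}{2k}\,c.
$$

\begin{proof}[Proof of Theorem~\ref{complex}]
It remains to give an example. Write $n-2=2j+i$, with $j\ge1$ and $i\in\{0,1\}$. The sum of $j$ Hermitian blocks and $i$ trivial blocks has
$$
r\le3j+2i=\lceil3(n-2)/2\rceil<2(n-2).
$$
By Lemma~\ref{build}, there is a $\K^n_2$-set over $\C$ of dimension at most $\lceil3n/2\rceil+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kplanes}]
We have already proved (\ref{kbound}). It gives $D(n,k)=n$ when $k=1$ or $n-k\le2$, and the case $k=2$ is Theorem~\ref{dimension}.

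Suppose that $k\ge3$ and $c=n-k\ge3$. The exterior block with $q=1$ remains balanced when its members are composed with the projection $\R^k\to\R^3$. We add $\lfloor c/3\rfloor$ copies of it and $c-3\lfloor c/3\rfloor$ trivial blocks. By Lemma~\ref{build},
$$
D(n,k)\le k+\lceil2c/3\rceil<n,
$$
and this agrees with (\ref{kbound}) when $k=3$.

For $k=2q+1\ge3$, write $c=j\binom kq+i$, with $0\le i<\binom kq$. The sum of $j$ exterior blocks and $i$ trivial blocks gives
$$
D(n,k)\le k+\frac{k+1}{2k}(c-i)+i,
$$
the inequality being trivial when $j=0$. This agrees with (\ref{kbound}) when $i=0$, and differs from it by $O_k(1)$ in general.
\end{proof}

\section{Final remarks}

The smallest real example is the cone $\{(x,y)\in\R^3\times\R^3:|x|=|y|\}$, which contains the graph of every rotation. These graphs form a compact manifold whose tangent spaces are copies of the skew-symmetric $3\times3$ matrices, that is, of the exterior block with $q=1$. So the cone is a $\K^6_3$-set of dimension $5$.

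The loss in Theorem~\ref{complex} requires manifolds that are not holomorphic. If $T$ is a complex subspace, then the proof of Lemma~\ref{pencil} works over $\C$, and Lemma~\ref{slice} with Theorem~\ref{A} gives dimension $2n$.

Theorems~\ref{dimension} and~\ref{maximal} can also be combined with results that precede Theorem~\ref{A}. The bound of Katz and Tao \cite{kt} gives $\dim_H(E)\ge(2-\sqrt2)(n-5)+4$ for all $\K^n_2$-sets with $n\ge5$. T.~Wolff's estimate $K_3(5/3,1/5)$ \cite{wo} recovers the exponents of Rogers' inequality in $\R^4$.

We have not determined $D(n,k)$ for all $n$ when $k\ge4$. For odd $k$, only a bounded error remains. For even $k\ge4$, the exterior blocks in $k-1$ variables give
$$
\frac{k+1}{2k}\,n\le D(n,k)\le\frac{k}{2(k-1)}\,n+O_k(1),
$$
and we do not know the correct coefficient of $n$.

\begin{thebibliography}{99}

\bibitem{co} A. C\'ordoba, The Kakeya maximal function and the spherical summation multipliers, {\it Amer. J. Math.} {\bf 99} (1977), 1--22.

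\bibitem{dmv} S. Dendrinos, A. Mustata and M. Vitturi, A restricted $2$-plane transform related to Fourier restriction for surfaces of codimension $2$, arXiv:2209.15530.

\bibitem{dm} H. Derksen and V. Makam, On non-commutative rank and tensor rank, {\it Linear Multilinear Algebra} {\bf 66} (2018); arXiv:1606.06701.

\bibitem{fe} H. Federer, {\it Geometric measure theory}, Springer, 1969.

\bibitem{fl} H. Flanders, On spaces of linear transformations with bounded rank, {\it J. London Math. Soc.} {\bf 37} (1962), 10--16.

\bibitem{fr} M. Fortin and C. Reutenauer, Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank, {\it S\'em. Lothar. Combin.} {\bf 52} (2004), Art. B52f.

\bibitem{ga} F. R. Gantmacher, {\it The theory of matrices}, Vol. 2, Chelsea, 1959.

\bibitem{gwz} L. Guth, H. Wang and J. Zahl, A streamlined proof of the Kakeya set conjecture in $\R^3$, arXiv:2601.14411.

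\bibitem{iqs} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, Constructive non-commutative rank computation is in deterministic polynomial time, {\it Comput. Complexity} {\bf 27} (2018); arXiv:1512.03531.

\bibitem{klt} N. H. Katz, I. \L aba and T. Tao, An improved bound on the Minkowski dimension of Besicovitch sets in $\R^3$, {\it Ann. of Math.} {\bf 152} (2000), 383--446.

\bibitem{kt} N. H. Katz and T. Tao, New bounds for Kakeya problems, {\it J. Anal. Math.} {\bf 87} (2002), 231--263.

\bibitem{lpsw} C.-K. Lai, Y. Pang, R. Sethi and C. Wang, The Kakeya problem for codimension-two planes in $\R^n$, arXiv:2610.10603.

\bibitem{ma} P. Mattila, {\it Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{o1} OpenAI, The Kakeya maximal conjecture in three dimensions, preprint, September 2026, github.com/openai/math.

\bibitem{o2} OpenAI, Every four-dimensional Kakeya set has full Hausdorff dimension, preprint, September 2026, github.com/openai/math.

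\bibitem{o3} OpenAI, manuscript on the local smoothing conjecture for the Euclidean wave equation in all dimensions, 2026; see \cite[Theorem 1.1]{xw}.

\bibitem{ro} K. M. Rogers, On a planar variant of the Kakeya problem, {\it Math. Res. Lett.} {\bf 13} (2006); arXiv:math/0502360.

\bibitem{so} C. D. Sogge, Propagation of singularities and maximal functions in the plane, {\it Invent. Math.} {\bf 104} (1991), 349--376.

\bibitem{ta} T. Tao, The Bochner--Riesz conjecture implies the restriction conjecture, {\it Duke Math. J.} {\bf 96} (1999), 363--375.

\bibitem{wz} H. Wang and J. Zahl, Volume estimates for unions of convex sets, and the Kakeya set conjecture in three dimensions, arXiv:2502.17655.

\bibitem{xw} X. Wang, OpenAI's proof of the local smoothing conjecture: a harmonic analytic perspective, arXiv:2611.30274.

\bibitem{wo} T. Wolff, An improved bound for Kakeya type maximal functions, {\it Rev. Mat. Iberoamericana} {\bf 11} (1995), 651--674.

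\bibitem{wo2} T. Wolff, Recent work connected with the Kakeya problem, in {\it Prospects in mathematics (Princeton, NJ, 1996)}, Amer. Math. Soc., 1999, 129--162.

\end{thebibliography}

\end{document}
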